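\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Boucksom's conjecture for manifolds with a complete K\"ahler cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boucksom conjectured that a compact complex manifold carrying a closed positive $(1,1)$-current of positive Monge-Amp\`ere mass is bimeromorphic to a K\"ahler manifold. We prove this when a Zariski open subset of the universal cover has a complete K\"ahler metric and the periods of the current on spheres are discrete modulo divisors. No bound on masses or singularities is assumed. This settles the conjecture, in every dimension, for compact quotients of contractible Stein manifolds and for compactifications of $\mathbb{C}^n$. As corollaries we get, on the same manifolds, Demailly's formula for the volume by Morse integrals and the monotonicity of non-pluripolar masses.
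\end{abstract}

\section{Introduction}

Let $X$ be a connected compact complex manifold of dimension $n$ and let $\alpha\in H^{1,1}_{BC}(X,\mathbb{R})$. The class $\alpha$ is big if it contains a K\"ahler current, i.e.\ a closed current which dominates a Hermitian metric. By a theorem of Demailly-P\u{a}un \cite{DP}, big classes exist exactly when $X$ is in the Fujiki class $\mathcal{C}$ of manifolds bimeromorphic to compact K\"ahler manifolds.

A closed positive $(1,1)$-current $T$ has two natural top powers: the power $T_{ac}^n$ of its absolutely continuous part, and the non-pluripolar Monge-Amp\`ere measure $\langle T^n\rangle\geq T_{ac}^n$. Boucksom \cite{Bou} proved that on a K\"ahler manifold the class of $T$ is big as soon as $T_{ac}^n\neq 0$. He conjectured that the K\"ahler assumption can be dropped. This is a singular and transcendental form of the Grauert-Riemenschneider conjecture.

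Boucksom-Guedj-Lu \cite{BGL} proved the conjecture when $X$ has the bounded mass property. This means that, for a Hermitian metric $\omega$, the volumes of the metrics $\omega+dd^cu$ are bounded above. Xia-Zhang \cite{XZ} have since shown that this property can fail. We replace it by conditions on the universal cover $\tilde X$ which do not involve Monge-Amp\`ere masses.

\begin{definition}
A connected complex manifold $M$ is \emph{generically complete K\"ahler} if $M\setminus Z$ has a complete K\"ahler metric for some closed analytic subset $Z\neq M$.

A class $\alpha$ has \emph{discrete spherical periods modulo divisors} if, for some $\mathbb{R}$-divisor $D$ on $X$, the values of $\alpha-\{D\}$ on $\pi_2(X)$ form a discrete subgroup of $\mathbb{R}$.
\end{definition}

When $M=\tilde X$, neither $Z$ nor the metric has to be invariant under deck transformations. For instance, every Stein manifold is generically complete K\"ahler. Our main result is the following.

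\begin{theorem}\label{mainthm}
Assume that $\tilde X$ is generically complete K\"ahler and that $\alpha$ has discrete spherical periods modulo divisors. If $\alpha$ contains a closed positive current $T$ with $\langle T^n\rangle\neq 0$, then $X$ is in the class $\mathcal{C}$ and $\alpha$ is big.
\end{theorem}

For several families of manifolds the hypotheses hold for all classes.

\begin{corollary}\label{corcases}
Boucksom's conjecture holds for every class on $X$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\tilde X$ has a dense Zariski open Stein subset and $\pi_2(X)$ has rank at most one. This includes all compact quotients of contractible Stein manifolds, and all Hopf manifolds.
\item[(b)] $X$ has a dense Zariski open Stein subset $U$ with $H^2(U,\mathbb{R})=0$. This includes all smooth analytic compactifications of $\mathbb{C}^n$.
\end{enumerate}
\end{corollary}

\begin{remark}
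We do not prove Boucksom's conjecture for arbitrary compact complex manifolds, and our argument uses both hypotheses of Theorem \ref{mainthm}. Nor do we treat the related conjecture of Demailly-P\u{a}un \cite{DP} on nef classes with $\alpha^n>0$.
\end{remark}

Let $\mathrm{vol}(\alpha)$ be the volume of $\alpha$, taken to be zero when $\alpha$ is not big. For a smooth form $\theta\in\alpha$ let $X(\theta,0)$ be the set where $\theta$ is positive definite. Demailly \cite{Dem10} conjectured that the volume is computed by Morse integrals on every compact complex manifold. This is known in the class $\mathcal{C}$ by \cite{Tos,LMMQ}, and Theorem \ref{mainthm} gives it outside that class.

\begin{corollary}\label{corvol}
If $\tilde X$ is generically complete K\"ahler and $\alpha$ has discrete spherical periods modulo divisors, then
\begin{equation}\label{volformula}
\mathrm{vol}(\alpha)=\inf_{\theta\in\alpha}\int_{X(\theta,0)}\theta^n .
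\end{equation}
\end{corollary}

The proof of Theorem \ref{mainthm} does not regularize $T$ on $X$, which is the step where mass bounds are usually needed. We instead view $T$ as the curvature of a line bundle $L$ on $\tilde X$. Positive mass means that a local potential $u$ of $T$ is not maximal, so it is exceeded by some psh function $v$ on a relatively compact subset of a ball. Cutting off with a function of $v-u$, we produce $L^2$ holomorphic sections of $K_{\tilde X}\otimes L^k$ whose quotients are local coordinates (Proposition \ref{keyprop}). The $L^2$ sections tend to zero at infinity, so after resolving their base locus they define a map with compact fibers. Contracting these fibers and dividing by $\pi_1(X)$ gives a compact K\"ahler space bimeromorphic to $X$ (Proposition \ref{quotprop}).

\subsection{Related work}

For integral classes and currents which are strictly positive on an open set, the conjecture appears in the thesis of Bonavero \cite{Bon}. Integral classes are also the subject of Popovici's paper \cite{Pop}, which is based on a regularization of currents with control of masses and which we do not use. The main interest of Theorem \ref{mainthm} is in transcendental classes. For these the closest earlier results are those of Guedj-Lu \cite{GL} for nef classes and of Boucksom-Guedj-Lu \cite{BGL} for currents, both under the bounded mass property.

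The idea of treating a real class as a line bundle on the universal cover, with a projective action of the fundamental group, is due to Gromov \cite{Gro}. Spaces of $L^2$ holomorphic sections on covers have been studied by Koll\'ar \cite{Kol}, Napier-Ramachandran \cite{NR} and many others. Absorbing the derivative of a cut-off function by the convexity of a weight is a familiar device from proofs of the Ohsawa-Takegoshi theorem \cite{OT}. Applied to the difference of two psh functions, it lets us work with a current that need not be strictly positive, or have bounded potentials, on any open set.

\section{Preliminaries}

We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$. If $h$ is a metric on a line bundle with curvature form $\theta$, then $he^{-\phi}$ has curvature $\theta+dd^c\phi$. For an $(n,0)$-form $f$ we write $|f|^2:=i^{n^2}f\wedge\bar f$. The $L^2$ norm of an $(n,0)$-form with values in a Hermitian line bundle thus needs no metric on the manifold.

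If $T=dd^cu$ locally, then $\langle T^n\rangle$ is the increasing limit of the measures
$$\mathbbm{1}_{\{u>-t\}}(dd^c\max(u,-t))^n$$
as $t\to\infty$, see \cite{BT87,BEGZ}. We allow it to have infinite mass. It does not charge analytic sets. Hence it is unchanged if we add an effective $\mathbb{R}$-divisor to $T$, and its mass is unchanged by pull-back under a modification. The inequality $\langle T^n\rangle\geq T_{ac}^n$ follows by mollification and Fatou's lemma when $u$ is bounded, and in general by locality in the plurifine topology.

We will use the following case of Demailly's $L^2$ estimate \cite[Thm. 5.1]{Dem82}.

\begin{theorem}\label{L2thm}
Let $M$ be a manifold with a complete K\"ahler metric. Let $N$ be a holomorphic line bundle on $M$ with a singular metric $e^{-\Psi}$ whose local weights are psh, and let $\Theta$ be the absolutely continuous part of its curvature. Let $g=\bar\partial w\wedge f$ be a $\bar\partial$-closed $N$-valued $(n,1)$-form with $L^2_{loc}$ coefficients, where $f$ is an $N$-valued $(n,0)$-form, $w$ is a real function, and $dw\wedge d^cw\leq A\Theta$ almost everywhere. Then there is an $N$-valued $(n,0)$-form $\xi$ with $\bar\partial\xi=g$ and
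$$\int_M|\xi|^2e^{-\Psi}\leq A\int_{\{dw\neq0\}}|f|^2e^{-\Psi},$$
provided the right hand side is finite.
\end{theorem}

We also need the Ohsawa-Takegoshi theorem \cite{OT} for extension from a point.

\begin{theorem}\label{OTthm}
Let $v$ be psh on the unit ball $B\subset\mathbb{C}^n$, and let $v(x)>-\infty$. Then there is a holomorphic function $f$ on $B$ with $f(x)=1$ and $\int_B|f|^2e^{-v}\,d\lambda\leq Ce^{-v(x)}$, where $C$ only depends on $n$.
\end{theorem}

The next criterion is due to Varouchas \cite{Var}.

\begin{theorem}\label{Varthm}
Let $Y$ be a compact normal complex space. Assume that $Y$ is covered by open sets carrying continuous strictly psh functions whose differences are locally real parts of holomorphic functions. Then $Y$ is a K\"ahler space.
\end{theorem}

A resolution of such a space by blow-ups is a K\"ahler manifold, so every manifold bimeromorphic to $Y$ is in the class $\mathcal{C}$. Conversely, every $X$ in the class $\mathcal{C}$ has a modification $X'\to X$ with $X'$ a compact K\"ahler manifold.

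Finally we collect the results that will be applied once we know that $X$ is in the class $\mathcal{C}$.

\begin{theorem}\label{knownthm}
\begin{enumerate}
\item[(i)] \cite[Prop. 1.6, Prop. 1.22]{BEGZ} On a compact K\"ahler manifold $\langle T^n\rangle$ has finite mass, and it is zero unless the class of $T$ is big.
\item[(ii)] \cite[Thm. 1.2]{WN} On a compact K\"ahler manifold, if $\phi$ and $\psi$ are $\theta$-psh and $\psi\leq\phi+O(1)$, then $\int\langle(\theta+dd^c\psi)^n\rangle\leq\int\langle(\theta+dd^c\phi)^n\rangle$.
\item[(iii)] \cite{Tos}, \cite[Cor. 0.5]{LMMQ} Formula (\ref{volformula}) holds for every class on a manifold in the class $\mathcal{C}$.
\end{enumerate}
\end{theorem}

\section{A construction on the universal cover}

For a Hermitian holomorphic line bundle $N$ on a complex manifold $M$, let $H(M,N)$ be the Hilbert space of $L^2$ holomorphic sections of $K_M\otimes N$. We say that $H(M,N)$ \emph{gives local coordinates} if it contains sections $F_0,\dots,F_n$ such that $F_1/F_0,\dots,F_n/F_0$ are holomorphic coordinates near some point.

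The analytic part of the proof is the following proposition.

\begin{proposition}\label{keyprop}
Let $M$ be generically complete K\"ahler and let $(L,h)$ be a holomorphic line bundle on $M$ with a smooth metric of curvature $\theta$. Assume that there is a $\theta$-psh function $\phi\leq0$ with $\langle(\theta+dd^c\phi)^n\rangle\neq0$. Then $H(M,L^k)$ gives local coordinates for all large $k$.
\end{proposition}

The hypothesis on the mass is only used through the next lemma. We denote by $B_{1/2}\subset B$ the ball of radius $1/2$.

\begin{lemma}\label{keylemma}
Let $u$ be psh near $\bar B$ and assume that $\langle(dd^cu)^n\rangle$ charges $B_{1/2}$. Then there are a psh function $v$ on $B$, a constant $c>0$ and a point $x\in B$ such that $v=u-c$ on $B\setminus B_{1/2}$ and $v(x)>u(x)$.
\end{lemma}

\begin{proof}
Let $u_j$ be smooth psh functions on $B$ decreasing to $u$. By \cite{BT76} there is a continuous psh function $\tilde u_j\geq u_j$ on $B$ which equals $u_j$ outside $B_{1/2}$ and satisfies $(dd^c\tilde u_j)^n=0$ on $B_{1/2}$. The functions $\tilde u_j$ decrease to a psh function $\tilde u\geq u$, equal to $u$ outside $B_{1/2}$.

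Fix $t\in\mathbb{R}$. On $B_{1/2}$ we have
$$\big(\max(\tilde u_j,-t)+t\big)\,\big(dd^c\max(\tilde u_j,-t)\big)^n=0 .$$
By the convergence theorem for decreasing sequences of bounded psh functions \cite{BT82}, the same holds with $\tilde u$ in place of $\tilde u_j$. Since $t$ is arbitrary, $\langle(dd^c\tilde u)^n\rangle=0$ on $B_{1/2}$. Therefore $\tilde u\neq u$, and there are $x$ and $c>0$ with $\tilde u(x)-c>u(x)$. We take $v:=\tilde u-c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{keyprop}]
Choose a coordinate ball $B\Subset M$ such that $\langle(\theta+dd^c\phi)^n\rangle$ charges $B_{1/2}$. Trivialize $K_M$ and $L$ near $\bar B$, write $h=e^{-\eta}$ there, and let $u:=\eta+\phi$. Let $v$, $c$ and $x$ be given by Lemma \ref{keylemma}, and let $k>2/c$. Below $C$ denotes constants that do not depend on $k$.

Fix a smooth convex function $G$ on $\mathbb{R}$ with $G(t)=0$ for $t\leq-2$, $G(t)=t/2$ for $t\geq2$, and $G''>0$ on $[-1,1]$. Then
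$$0\leq G'\leq 1/2,\qquad 0\leq G(t)\leq\max(0,t/2)+1.$$
Fix also a smooth function $\chi:\mathbb{R}\to[0,1]$ with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[1,\infty)$, and a constant $A$ with $(\chi')^2\leq AG''$. Almost everywhere on $B$ we define
$$t:=k(v-u),\qquad \Psi:=ku+G(t),\qquad w:=\chi(t).$$

We claim that $\Psi$ agrees almost everywhere with a psh function, that $w\in W^{1,2}_{loc}$, and that
\begin{equation}\label{gradineq}
dw\wedge d^cw\leq A\,dd^c\Psi .
\end{equation}
To see this, define $t_\epsilon$, $\Psi_\epsilon$ and $w_\epsilon$ in the same way from the standard mollifications $u_\epsilon$ and $v_\epsilon$. Then
$$dd^c\Psi_\epsilon=k(1-G')dd^cu_\epsilon+kG'dd^cv_\epsilon+G''dt_\epsilon\wedge d^ct_\epsilon\geq A^{-1}dw_\epsilon\wedge d^cw_\epsilon .$$
The function $(a,b)\mapsto a+G(b-a)$ is nondecreasing in each variable. So $\Psi_\epsilon$ decreases to a psh function, which equals $\Psi$ almost everywhere. In particular the currents $dd^c\Psi_\epsilon$ have locally bounded mass, and $w_\epsilon$ is bounded in $W^{1,2}_{loc}$. As $w_\epsilon\to w$ almost everywhere, $w_\epsilon$ converges weakly to $w$ in $W^{1,2}_{loc}$. Now (\ref{gradineq}) follows by lower semicontinuity.

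The left hand side of (\ref{gradineq}) is absolutely continuous, so we may replace $dd^c\Psi$ by its absolutely continuous part. Also, the gradient of a Sobolev function vanishes almost everywhere on each of its level sets. Hence $dw=0$ almost everywhere on $\{|t|\geq1\}$.

Outside $B_{1/2}$ we have $t=-kc<-2$, and so $w=0$ and $\Psi=ku$ there. We extend $w$ by zero to $M$, and we extend $e^{-\Psi}$ by $h^ke^{-k\phi}$. This gives a singular metric on $L^k$ over $M$, with psh local weights, which is bounded below by a positive multiple of $h^k$.

Now let $f$ be a holomorphic function on $B$ with
$$\|f\|^2:=\int_B|f|^2e^{-kv}<\infty,$$
and view it as a section of $K_M\otimes L^k$. The form $\bar\partial(wf)=\bar\partial w\wedge f$ is closed and has $L^2$ coefficients with compact support in $B$. On $\{|t|<1\}$ we have $\Psi\geq ku\geq kv-1$. Let $Z$ be an analytic subset such that $M\setminus Z$ is complete K\"ahler. By Theorem \ref{L2thm} there is a solution of $\bar\partial\xi=\bar\partial(wf)$ on $M\setminus Z$ with
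\begin{equation}\label{xiest}
\int_{M\setminus Z}|\xi|^2e^{-\Psi}\leq C\|f\|^2 .
\end{equation}
The section $F:=wf-\xi$ is holomorphic on $M\setminus Z$ and is $L^2$ with respect to $h^k$. It therefore extends across $Z$ to an element of $H(M,L^k)$.

We next compare $F$ and $f$ near $x$. By upper semicontinuity there are $\delta>0$ and a ball $B'\subset B$ centered at $x$, both independent of $k$, such that
$$u\leq v(x)-4\delta\quad\text{and}\quad v\leq v(x)+\delta\quad\text{on }B'.$$
On $B'$ we then have
$$\Psi\leq k\max\Big(u,\frac{u+v}{2}\Big)+1\leq k\Big(v(x)-\frac{3\delta}{2}\Big)+1.$$
On the part of $B'$ where $w\neq1$ we have $kv\leq ku+1\leq k(v(x)-4\delta)+1$. Since $F-f=(w-1)f-\xi$, these two bounds and (\ref{xiest}) give
\begin{equation}\label{approx}
\int_{B'}|F-f|^2\leq Ce^{k(v(x)-3\delta/2)}\|f\|^2 .
\end{equation}

By Theorem \ref{OTthm} there is a function $f_0$ with $f_0(x)=1$ and $\|f_0\|^2\leq Ce^{-kv(x)}$. The functions $f_j:=(z_j-x_j)f_0$, $1\leq j\leq n$, satisfy the same bound. Let $F_0,\dots,F_n$ be the corresponding global sections. By (\ref{approx}) and the Cauchy estimates, the $1$-jet of $F_j-f_j$ at $x$ is $O(e^{-3k\delta/4})$. Moreover $\int_{B'}|f_0|^2\leq Ce^{k\delta}$, so $df_0(x)=O(e^{k\delta/2})$. As $k\to\infty$ we thus have, for $j\geq1$,
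$$F_0(x)\to1,\quad dF_0(x)=O(e^{k\delta/2}),\quad F_j(x)=O(e^{-3k\delta/4}),\quad dF_j(x)\to dz_j .$$
It follows that $d(F_j/F_0)(x)\to dz_j$, which proves the proposition.
\end{proof}

The geometric part of the proof is the next proposition. Here no K\"ahler metric on $\tilde X$ is needed. We let $\Gamma$ be the group of deck transformations of $\tilde X$.

\begin{proposition}\label{quotprop}
Let $N$ be a Hermitian holomorphic line bundle on $\tilde X$ such that each $\gamma\in\Gamma$ lifts to a holomorphic isometry of $N$. If $H(\tilde X,N)$ gives local coordinates, then $X$ is in the class $\mathcal{C}$.
\end{proposition}

\begin{proof}
Write $H:=H(\tilde X,N)$. The lifts of elements of $\Gamma$ act on $H$ by unitary operators. They need not define an action of $\Gamma$ itself.

\emph{Step 1: removing the base locus.} The sections in $H$ generate a nonzero ideal sheaf on $\tilde X$, which is coherent by the strong Noetherian property. It is $\Gamma$-invariant and so descends to $X$. Let $\pi:X'\to X$ be a log resolution, on which the ideal becomes $\mathcal{O}(-E)$. Then $M:=X'\times_X\tilde X$ is a connected $\Gamma$-cover of $X'$.

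We regard $H$ as a space of sections of $P:=\pi^*(K_{\tilde X}\otimes N)\otimes\mathcal{O}(-E)$ on $M$. It has no base points. We give $P$ the metric induced by that of $N$ and by smooth metrics on $K_X$ and $\mathcal{O}_{X'}(-E)$.

For each compact set $K\subset M$ there are a compact set $K'\subset\tilde X$ and a constant $C$ such that
\begin{equation}\label{supest}
\sup_{\gamma K}|s|_P^2\leq C\int_{\gamma K'}|s|_N^2,\qquad s\in H,\ \gamma\in\Gamma .
\end{equation}
For $\gamma=1$ this follows from the submean inequality and the maximum principle on polydiscs, since $E$ has monomial local equations. The general case follows by invariance.

Taking $K$ with $\Gamma K=M$, we see from (\ref{supest}) that $|s|_P$ tends to zero at infinity for each $s\in H$. It also follows that, for an orthonormal basis $(s_j)$ of $H$, the series $\sum|s_j|_P^2$ converges locally uniformly. Its sum is positive, independent of the basis and $\Gamma$-invariant. It is therefore bounded below by a positive constant.

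Let $\Phi:M\to\mathbb{P}(H^*)$ be the Kodaira map. The group $\Gamma$ permutes its fibers. As $H$ gives local coordinates, $\Phi$ is an immersion outside a proper $\Gamma$-invariant analytic subset $R\subset M$.

\emph{Step 2: contracting the fibers of $\Phi$.} Let $x\in M$ and choose the orthonormal basis $(s_j)_{j\geq0}$ so that $s_j(x)=0$ for $j\geq1$. On $\{s_0\neq0\}$ put $g_j:=s_j/s_0$ and $\|g\|^2:=\sum_{j\geq1}|g_j|^2$. The set
$$\{\|g\|\leq1\}=\Big\{2|s_0|_P^2\geq\sum_{j\geq0}|s_j|_P^2\Big\}$$
is compact by Step 1. Choose $l$ so that $\sum_{j>l}|g_j|^2<1/2$ on this set, and let
$$g':=(g_1,\dots,g_l),\qquad U:=\{\|g\|<1,\ |g'|<1/2\}.$$
The open set $U$ contains $x$ and is a union of fibers of $\Phi$. Since $|g'|^2>1/2$ where $\|g\|=1$, the map $g'$ is proper from $U$ to the ball of radius $1/2$ in $\mathbb{C}^l$.

Let $U\to U^\flat$ be the first map in the Stein factorization of $g'$. The space $U^\flat$ is normal and finite over the ball, hence Stein. Every $g_j$ is constant on each compact connected analytic subset of $U$. So the fibers of $U\to U^\flat$ are exactly the connected components of the fibers of $\Phi$ in $U$.

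Let $q:M\to\tilde Y$ be the quotient map which contracts each connected component of each fiber of $\Phi$, and equip $\tilde Y$ with the sheaf $q_*\mathcal{O}_M$. The spaces $U^\flat$ form an open cover of $\tilde Y$. Two points of $\tilde Y$ either have different images under $\Phi$ or lie in a common $U^\flat$, so $\tilde Y$ is Hausdorff. Thus $\tilde Y$ is a normal complex space and $q$ is proper.

Since $q$ is proper and surjective, the induced action of $\Gamma$ on $\tilde Y$ is properly discontinuous. By Cartan's theorem on quotients \cite{Car}, $Y:=\tilde Y/\Gamma$ is a normal complex space. The induced map $X'\to Y$ is surjective, so $Y$ is compact. The fiber of this map through any point outside $R/\Gamma$ is a single point. Hence $Y$ is bimeromorphic to $X$.

\emph{Step 3: $Y$ is a K\"ahler space.} For $s\in H\setminus\{0\}$ the function
$$\psi_s:=\log\sum_j|s_j/s|^2$$
descends to a continuous psh function on an open subset of $\tilde Y$. These open sets cover $\tilde Y$, and $\Gamma$ permutes the functions $\psi_s$. The difference $\psi_s-\psi_{s'}=\log|s'/s|^2$ is locally the real part of a holomorphic function. We will perturb the $\psi_s$ so that they become strictly psh.

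Keep the notation of Step 2. On the unit ball of any dimension we have $dd^c\log(1+|\zeta|^2)\geq\frac14dd^c|\zeta|^2$. Applying this to finite truncations of $g$, we find that $4\psi_{s_0}-|g'|^2$ is psh on $U^\flat$.

As $U^\flat$ is Stein, there is a holomorphic map $z:U^\flat\to\mathbb{C}^r$ which is an embedding near $q(x)$. Let $\kappa\geq0$ be a smooth function on $\mathbb{C}^l$, supported in $\{|\zeta|<1/3\}$ and equal to $1$ near $0$. The function
$$\tau:=\kappa(g')^2|z|^2$$
has compact support in $U^\flat$, and we extend it by zero to $\tilde Y$.

For $z$ in a bounded set, the Levi form of $\kappa(\zeta)^2|z|^2$ is at least
$$\kappa^2|dz|^2-C\kappa|d\zeta||dz|-C|d\zeta|^2\geq-\Lambda|d\zeta|^2$$
for some constant $\Lambda>0$. So $\Lambda|g'|^2+\tau$ is psh on $U^\flat$. It follows that each function $4\Lambda\psi_s+\tau$ is psh on its domain in $\tilde Y$. It is strictly psh on a neighborhood of $q(x)$, where $\tau=|z|^2$.

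By compactness we can choose finitely many points $x$ so that the $\Gamma$-translates of these neighborhoods cover $\tilde Y$. We use the same $\Lambda$ for all of them. Let $\rho$ be the sum of all $\Gamma$-translates of the corresponding functions $\tau$. This sum is locally finite and $\Gamma$-invariant, and there is an $m$ such that each point lies in at most $m$ of the supports. The functions
$$4\Lambda m\,\psi_s+\rho$$
are then continuous and strictly psh.

Let $y\in\tilde Y$ and let $\Gamma_y$ be its stabilizer, which is finite. Averaging one of these functions over $\Gamma_y$ gives an invariant strictly psh function $\varphi$ near $y$. It descends to a continuous function near the image of $y$ in $Y$. If $e$ is a local embedding of $Y$ at that point, then $\varphi-\epsilon|e|^2$ is psh near $y$ for small $\epsilon>0$. As a function on $Y$ it is continuous and psh outside a proper analytic subset. Since $Y$ is normal it is psh \cite[Thm. 1.7]{Dem85}, and so $\varphi$ is strictly psh on $Y$.

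The difference of two such functions is locally the real part of a holomorphic function on $\tilde Y$. After averaging over stabilizers the same is true on $Y$. By Theorem \ref{Varthm}, $Y$ is K\"ahler, and hence $X$ is in the class $\mathcal{C}$.
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We first show that $X$ is in the class $\mathcal{C}$. After multiplying $T$ and $D$ by a positive constant, we may assume that $\alpha-\{D\}$ takes integer values on $\pi_2(X)$. Let $D'$ be an effective $\mathbb{R}$-divisor such that $D+D'$ has integer coefficients. The current $T':=T+[D']$ is closed and positive, $\langle T'^n\rangle=\langle T^n\rangle\neq0$, and its class takes integer values on $\pi_2(X)$. Write $T'=\theta+dd^c\phi$ with $\theta$ smooth and $\phi\leq0$.

By the Hurewicz theorem $H_2(\tilde X,\mathbb{Z})=\pi_2(X)$, so the pull-back of $\theta$ to $\tilde X$ has integral periods. It is therefore the curvature form of a unitary connection on a Hermitian line bundle $L$. Since $\theta$ has type $(1,1)$, the connection makes $L$ holomorphic. For $\gamma\in\Gamma$ the bundle $\gamma^*L\otimes L^{-1}$ is flat, hence trivial as a flat bundle because $\tilde X$ is simply connected. So $\gamma$ lifts to a holomorphic isometry of $L$.

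Proposition \ref{keyprop}, applied to the pull-back of $\phi$, shows that $H(\tilde X,L^k)$ gives local coordinates for large $k$. By Proposition \ref{quotprop}, $X$ is in the class $\mathcal{C}$.

Now let $\mu:X'\to X$ be a modification with $X'$ K\"ahler. The current $\mu^*T$ has positive non-pluripolar mass, so $\mu^*\alpha$ contains a K\"ahler current by Theorem \ref{knownthm}(i). Its push-forward is a K\"ahler current in $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corcases}]
A Stein manifold has a complete K\"ahler metric, and such a metric lifts to a complete K\"ahler metric on any cover. So $\tilde X$ is generically complete K\"ahler in both cases.

In case (a) the image of $\pi_2(X)$ in $H_2(X,\mathbb{Z})$ modulo torsion is cyclic, so every class has discrete spherical periods. In case (b) the exact sequence
$$H^2(X,U;\mathbb{R})\to H^2(X,\mathbb{R})\to H^2(U,\mathbb{R})=0$$
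shows that $H^2(X,\mathbb{R})$ is spanned by the classes of the hypersurface components of $X\setminus U$. Thus for every $\alpha$ there is an $\mathbb{R}$-divisor $D$ such that all periods of $\alpha-\{D\}$ vanish.

Since $T_{ac}^n\neq0$ implies $\langle T^n\rangle\neq0$, Theorem \ref{mainthm} applies.
\end{proof}

For Corollary \ref{corvol} we need to pass from Morse integrals to currents. This is done by a separation argument with Gauduchon metrics, in the manner of Lamari \cite{Lam} and Tosatti \cite[Prop. 2.3, Rem. 2.4]{Tos}. We include it for completeness.

\begin{proof}[Proof of Corollary \ref{corvol}]
By Theorem \ref{knownthm}(iii) we may assume that $X$ is not in the class $\mathcal{C}$. Then $n\geq2$ and $\mathrm{vol}(\alpha)=0$. Suppose that the infimum in (\ref{volformula}) is some $m>0$, and let $\nu$ be a smooth positive volume form of mass $m$. We will find a closed positive current $T\in\alpha$ with $T_{ac}^n\geq\nu$, which contradicts Theorem \ref{mainthm}.

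Every positive definite $(n-1,n-1)$-form can be written $\Omega=g^{n-1}$ for a unique Hermitian metric $g$. Put
$$Q(\Omega):=\int_X(\nu/g^n)^{1/n}g^n .$$
In coordinates the integrand is a fixed positive multiple of $(\det\Omega)^{1/n}$. So $Q$ is continuous, concave and homogeneous of degree one.

Assume that $dd^c\Omega=0$. The elliptic operator $u\mapsto dd^cu\wedge\Omega$ then maps onto the smooth top degree forms of integral zero. Hence there are $\theta\in\alpha$ and a constant $a$ with $\theta\wedge g^{n-1}=ag^n$. As $m>0$, the set $X(\theta,0)$ is nonempty, so $a>0$. On this set $\theta^n\leq a^ng^n$ by the inequality of arithmetic and geometric means, and therefore $m\leq a^n\int_Xg^n$. By H\"older's inequality,
$$\int_X\alpha\wedge\Omega=a\int_Xg^n\geq m^{1/n}\Big(\int_Xg^n\Big)^{1-1/n}\geq Q(\Omega).$$

This says that the open convex cone $\{(\Omega,b):\Omega>0,\ b<Q(\Omega)\}$ does not meet the linear space $\{(\Omega,\int_X\alpha\wedge\Omega):dd^c\Omega=0\}$. By the Hahn-Banach theorem there are a real $(1,1)$-current $T$ and a number $\lambda$ such that $\int_XT\wedge\Omega-\lambda b$ is positive on the cone and zero on the linear space. Letting $b\to-\infty$ gives $\lambda\geq0$, and the existence of a Gauduchon metric rules out $\lambda=0$. So we can take $\lambda=1$.

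The current $T$ then agrees with $\alpha$ on all $dd^c$-closed forms. Since $dd^c$ has closed range in top degree, $T$ is closed and belongs to $\alpha$. Also $\int_XT\wedge\Omega\geq Q(\Omega)$ for all $\Omega>0$, so $T$ is positive.

Work in a coordinate chart, and let $\Omega$ tend to $\chi g_0^{n-1}$, where $\chi\geq0$ is a test function and $g_0$ is a constant Hermitian form. We get an inequality of measures, and taking absolutely continuous parts gives
$$T_{ac}\wedge g_0^{n-1}\geq(\nu/g_0^n)^{1/n}g_0^n .$$
At almost every point this holds for a countable dense set of $g_0$, and hence for all $g_0$. At such a point, any $g_0>T_{ac}$ satisfies $g_0^n\geq\nu$. Letting $g_0$ decrease to $T_{ac}$ we get $T_{ac}^n\geq\nu$.
\end{proof}

We end with one more consequence, the monotonicity of masses on these manifolds.

\begin{corollary}
Assume that $\tilde X$ is generically complete K\"ahler, and let $\theta$ be a smooth closed real $(1,1)$-form whose class has discrete spherical periods modulo divisors. If $\phi$ and $\psi$ are $\theta$-psh and $\psi\leq\phi+O(1)$, then
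$$\int_X\langle(\theta+dd^c\psi)^n\rangle\leq\int_X\langle(\theta+dd^c\phi)^n\rangle<\infty .$$
\end{corollary}

\begin{proof}
If $X$ is not in the class $\mathcal{C}$, both masses are zero by Theorem \ref{mainthm}. Otherwise we pull back to a K\"ahler modification, which does not change the masses, and apply Theorem \ref{knownthm}(i) and (ii).
\end{proof}

\end{document}
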